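\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\rr}{{\mathbb R}}
\newcommand{\zz}{{\mathbb Z}}
\newcommand{\nn}{{\mathbb N}}
\newcommand{\one}{{\bf 1}}
\newcommand{\ba}{{\bf a}}
\newcommand{\bn}{{\bf n}}
\newcommand{\bz}{{\bf 0}}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{{\mathcal P}}

\begin{document}

\title{The sharp form of Rogers's inequality\\ for real residue systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $n_1,\dots,n_\ell$ be positive integers, let $a_1,\dots,a_\ell\in\rr$, and let $D(\eps,\ba,\bn)$ be the density of the $\eps$-neighbourhood of $\bigcup_i(a_i+n_i\zz)$. For integer residues and $\eps=1/2$, a theorem of Rogers says that this density is smallest when all $a_i$ are zero. Hesseling and Ram\'irez extended this to real residues for $\eps=1/2,1/4,1/8,\dots$, and asked whether it remains true for general $\eps$, and for real moduli. We answer both questions. The statement holds if and only if $\eps\leq 1/2$, and for every $\eps$ the best constant $c$ in the inequality $D(\eps,\ba,\bn)\geq c\,D(\eps,\bz,\bn)$ is $\min(1,1/(2\eps))$. For real moduli, no positive constant will do. The proof rests on a family of cases of equality in Rogers's theorem in which the union of the residue classes is almost invariant under translation.
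\end{abstract}

\section{Introduction}

A \textbf{residue system} is a finite collection of arithmetic progressions $a_i+n_i\zz$, $i=1,\dots,\ell$, with moduli $\bn=(n_1,\dots,n_\ell)\in\nn^\ell$ and residues $\ba=(a_1,\dots,a_\ell)\in\zz^\ell$. We write
$$
U=\bigcup_{i=1}^\ell(a_i+n_i\zz),\qquad M=\bigcup_{i=1}^\ell n_i\zz
$$
for its union and for the \textbf{set of multiples} of its moduli. Let $d(A)$ denote the density of a periodic set $A\subset\zz$. Rogers's theorem \cite[p.~242]{HR} (see also \cite{Simpson}) states that every residue system obeys
\begin{equation}\label{rogers}
d(U)\geq d(M).
\end{equation}
Thus the least that a given list of moduli can cover is known exactly. How much it can cover is a far more delicate matter, which leads to the theory of covering systems \cite{FFKPY}, \cite{Hough}.

This paper is about a continuous version of (\ref{rogers}). For $\eps>0$ and $\ba\in\rr^\ell$, define the \textbf{real residue system}
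$$
R(\eps,\ba,\bn)=\bigcup_{i=1}^\ell\big([a_i-\eps,a_i+\eps]+n_i\zz\big)
$$
and its density
\begin{equation}\label{density}
D(\eps,\ba,\bn)=\lim_{X\to\infty}\frac{|R(\eps,\ba,\bn)\cap[-X,X]|}{2X}.
\end{equation}
We use $|\cdot|$ for the Lebesgue measure of subsets of $\rr$ and for the cardinality of finite sets of integers. Real residue systems arise, after rescaling, as unions of approximation sets in inhomogeneous diophantine approximation. In their work on Duffin--Schaeffer examples, Hesseling and Ram\'irez \cite[Theorem 1.2]{HeRa} proved that
\begin{equation}\label{question}
D(\eps,\ba,\bn)\geq D(\eps,\bz,\bn)\qquad\text{for all }\ell\in\nn,\ \bn\in\nn^\ell,\ \ba\in\rr^\ell,
\end{equation}
provided that $\eps=2^{-j}$ with $j\in\nn$. They asked \cite[Problem 1.6]{HeRa} whether (\ref{question}) holds for general $\eps>0$. They also raised the same question for real moduli $n_i>0$. (In that case the system need not be periodic, but the limit in (\ref{density}) still exists by the Kronecker--Weyl theorem.)

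Our main result shows that (\ref{question}) is true exactly when $\eps\leq1/2$, and determines how badly it fails for every larger $\eps$.

\begin{theorem}\label{main thm}
Let $\eps>0$. For all $\bn\in\nn^\ell$ and $\ba\in\rr^\ell$,
\begin{equation}\label{main ineq}
D(\eps,\ba,\bn)\geq\min\Big(1,\frac1{2\eps}\Big)D(\eps,\bz,\bn).
\end{equation}
For each $\eps$, the constant in \eqref{main ineq} is best possible, even if the residues are required to be integers and the moduli to be distinct and squarefree.
\end{theorem}

The interval $[-\eps,\eps]$ may be replaced by any bounded measurable set $W\subset\rr$ with $|W|>0$, which we call a \textbf{window}. Let $D(W,\ba,\bn)$ be the density of $\bigcup_i(a_i+W+n_i\zz)$, and let
$$
\sigma(W)=|(W+\zz)\cap[0,1)|
$$
be the measure of the image of $W$ in $\rr/\zz$. Theorem \ref{main thm} is the case $W=[-\eps,\eps]$ of the following.

\begin{theorem}\label{window thm}
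For all $\bn\in\nn^\ell$ and $\ba\in\rr^\ell$,
$$
D(W,\ba,\bn)\geq\frac{\sigma(W)}{|W|}\,D(W,\bz,\bn).
$$
For each window $W$, the constant is best possible, even for integer residues and distinct squarefree moduli. In particular, the zero residues minimize the density for all moduli if and only if the integer translates of $W$ are disjoint up to null sets.
\end{theorem}

In sieve problems one is more interested in the set that remains uncovered. Here there is a second threshold, at $\eps=1$, where the comparison breaks down completely.

\begin{theorem}\label{complement thm}
Let $\eps\geq1/2$. For all $\bn\in\nn^\ell$ and $\ba\in\rr^\ell$,
$$
1-D(\eps,\bz,\bn)\geq\max(2-2\eps,0)\,\big(1-D(\eps,\ba,\bn)\big).
$$
For each $\eps\geq1/2$, the constant is best possible.
\end{theorem}

The next theorem answers the question about real moduli.

\begin{theorem}\label{real thm}
Let $\eps>0$.
\begin{itemize}
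\item[(i)] For every $\eta\in(0,1)$ there are real moduli, all greater than $1/\eta$, and real residues such that
$$
D(\eps,\bz,\bn)>1-\eta\qquad\text{and}\qquad D(\eps,\ba,\bn)<\eta.
$$
\item[(ii)] If $n_i/n_j$ is irrational whenever $i\neq j$, then $D(\eps,\ba,\bn)\geq\frac12D(\eps,\bz,\bn)$. The factor $\frac12$ cannot be replaced by $1$, even when $\ell=3$.
\end{itemize}
\end{theorem}

The inequalities in Theorems \ref{main thm}--\ref{complement thm} are the easier half of the problem. We cut the line into cosets of $\zz$ and apply (\ref{rogers}) on each of them. For $\eps=L/2$ with $L\in\nn$, and for integer residues, the argument amounts to no more than
\begin{equation}\label{chain}
d(U+F)\ \geq\ d(U)\ \geq\ d(M)\ \geq\ \frac1L\,d(M+F),\qquad F=\{0,1,\dots,L-1\}.
\end{equation}
This looks very wasteful. For the first inequality to be nearly sharp, $U$ must consist mostly of long runs of consecutive integers. For the third, the elements of $M$ must be mostly isolated. For the second, $U$ must be nearly extremal in Rogers's theorem, although the obvious extremal sets are translates of $M$ and have exactly the same runs as $M$. The main point of the paper is that the three requirements can be met at once.

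\begin{proposition}\label{construction}
Let $\delta\in(0,1)$, $\eta>0$ and $H,y\in\nn$. There is a residue system with distinct squarefree moduli, all greater than $y$, such that $d(U)=d(M)$ and
\begin{equation}\label{constr-e1}
|d(U+F)-\delta|<\eta,
\end{equation}
\begin{equation}\label{constr-e2}
\big|d(M+F)-1+(1-\delta)^{|F|}\big|<\eta
\end{equation}
for every nonempty set $F\subset\zz$ of diameter at most $H$.
\end{proposition}

The moduli will be all products of $k$ primes from a large finite set. Then $x\in M$ when $x$ has $k$ prime factors in that set. We choose the residues so that $x\in U$ when the consecutive integers $x+1,\dots,x+k$ have one such prime factor each, \textbf{in increasing order}. These two conditions have exactly the same density. However, replacing $x$ by $x+1$ destroys the first condition, while it removes only one link from the chain in the second. For large $k$ the loss of one link hardly changes the density.

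The equality of the two densities is proved by a greedy scan. The same device shows that the number of words of a given length containing a fixed word as a subsequence depends only on the length of that word; see Chv\'atal and Sankoff \cite{CS}.

It is not an accident that our moduli have many prime factors. Let $\tau(n)$ denote the number of divisors of $n$.

\begin{theorem}\label{divisor thm}
For all $\eps>0$, $\bn\in\nn^\ell$ and $\ba\in\rr^\ell$,
\begin{equation}\label{divisor ineq}
D(\eps,\ba,\bn)\geq\frac{D(\eps,\bz,\bn)}{1+\max_i\tau(n_i)}.
\end{equation}
Let $\rho_k$ be the infimum of $D(\eps,\ba,\bn)/D(\eps,\bz,\bn)$ over all $\eps>0$ and all systems whose moduli are squarefree with at most $k$ prime factors. Then, for an absolute constant $C$ and all $k\geq2$,
\begin{equation}\label{rho}
\frac1{2^k+1}\leq\rho_k\leq C\sqrt{\frac{\log k}{k}}.
\end{equation}
\end{theorem}

The two bounds in (\ref{rho}) are far apart, and we have not been able to find the true order of $\rho_k$. In particular, we do not know whether it is bounded from below by a negative power of $k$. We also do not know the best constant in Theorem \ref{real thm}(ii).

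\section{Preliminary reductions}

\subsection{Slicing along cosets of the integers}\label{slicing}

Throughout this section, the moduli are integers and $N$ is their least common multiple. If $R\subset\rr$ is measurable and $N$-periodic, then its density equals
\begin{equation}\label{fubini}
\int_0^1d\big(\{m\in\zz:\ t+m\in R\}\big)\,dt.
\end{equation}

\begin{lemma}\label{lower}
For every window $W$ and every $\ba\in\rr^\ell$, we have
$$
D(W,\ba,\bn)\geq\sigma(W)\,d(M).
$$
\end{lemma}

\begin{proof}
For $t\in[0,1)$, let $I(t)=\{i:\ t-a_i\in W+\zz\}$. For each $i\in I(t)$, pick an integer $b_i$ with $t+b_i-a_i\in W$. Then $t+m\in a_i+W+n_i\zz$ for all $m\in b_i+n_i\zz$. We apply (\ref{rogers}) to the progressions $b_i+n_i\zz$, $i\in I(t)$, and get from (\ref{fubini}) that
\begin{align*}
D(W,\ba,\bn)&\geq\int_0^1d\Big(\bigcup_{i\in I(t)}n_i\zz\Big)\,dt\\
&=\frac1N\sum_{m=1}^N\big|\{t\in[0,1):\ n_i|m\text{ for some }i\in I(t)\}\big|.
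\end{align*}
For any fixed $i$, the set of $t\in[0,1)$ with $i\in I(t)$ has measure $\sigma(W)$. Hence every $m\in M$ contributes at least $\sigma(W)$ to the sum.
\end{proof}

When the residues are integers, the slices can be described exactly. Let
$$
F_t=\{j\in\zz:\ t+j\in W\},\qquad t\in[0,1).
$$
These are finite sets whose diameters are at most that of $W$, and
\begin{equation}\label{Ft}
\int_0^1|F_t|\,dt=|W|,\qquad\big|\{t:\ F_t\neq\emptyset\}\big|=\sigma(W).
\end{equation}
An integer $m$ satisfies $t+m\in U+W$ if and only if $m\in U+F_t$. Thus for $\ba\in\zz^\ell$,
\begin{equation}\label{slices}
D(W,\ba,\bn)=\int_0^1d(U+F_t)\,dt,\qquad D(W,\bz,\bn)=\int_0^1d(M+F_t)\,dt.
\end{equation}

\subsection{Overlaps of two progressions}\label{overlaps}

Let $L=2\eps$, and define the counting functions
$$
g_i(x)=\sum_{u\in a_i+n_i\zz}\one_{[-\eps,\eps]}(x-u).
$$
We write $\langle f\rangle$ for the mean value of $f$ over $\rr$, so that $\langle g_i\rangle=L/n_i$.

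\begin{lemma}\label{pairs}
Let $q=\gcd(n_i,n_j)$. Then
\begin{equation}\label{pair formula}
\langle g_ig_j\rangle=\frac{q}{n_in_j}\sum_{m\in\zz}\big(L-|a_i-a_j+mq|\big)_+\ \leq\ \frac{qL+L^2}{n_in_j}.
\end{equation}
\end{lemma}

\begin{proof}
Two intervals of length $L$ centered at $u$ and $v$ overlap in a set of measure $h(u-v)$, where $h(s)=(L-|s|)_+$. Consider the pairs $(u,v)\in(a_i+n_i\zz)\times(a_j+n_j\zz)$ up to simultaneous translation by the common period $n_in_j/q$. The map $(u,v)\mapsto u-v$ is a bijection from these classes onto $a_i-a_j+q\zz$. This gives the identity. Since $h$ is unimodal, its sum over any progression of difference $q$ is at most $\max h+q^{-1}\int h=L+L^2/q$.
\end{proof}

\section{Examples with three moduli}\label{examples}

The function $h$ has a non-negative Fourier transform. Hence the sum in (\ref{pair formula}), as a periodic function of $a_i-a_j$, has non-negative Fourier coefficients and is largest at $0$. If both moduli exceed $L$, it follows by inclusion-exclusion that (\ref{question}) holds for $\ell=2$; otherwise both sides of (\ref{question}) equal $1$. We now show that three moduli are already enough to violate it.

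\subsection{Integer moduli and $\eps>1/2$}

Let $L=2\eps>1$, and let $p,q,r$ be distinct primes greater than $L$. Put
$$
n_1=qr,\qquad n_2=pr,\qquad n_3=pq.
$$
Let $A_i=[a_i-\eps,a_i+\eps]+n_i\zz$, viewed as a subset of $\rr/pqr\zz$. Then $|A_1|+|A_2|+|A_3|=L(p+q+r)$. If $\ba=\bz$, each of the three pairwise intersections is equal to $[-\eps,\eps]$, and so is the triple intersection. The union therefore has measure $L(p+q+r)-2L$.

Now keep $a_1=a_2=0$, and choose an integer $a_3$ with
$$
a_3\equiv0\pmod q,\qquad a_3\equiv1\pmod p.
$$
By Lemma \ref{pairs},
$$
|A_1\cap A_2|=|A_1\cap A_3|=L,\qquad|A_2\cap A_3|\geq L-1.
$$
We claim that the triple intersection is empty. Otherwise there would be integers $u_i\in a_i+n_i\zz$ at mutual distances at most $L$. Since $r|u_1-u_2$ and $q|u_1-u_3$, all three would be equal, contradicting $u_3-u_2\equiv1\pmod p$. The union therefore has measure at most $L(p+q+r)-3L+1$, and
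$$
D(\eps,\ba,\bn)\leq D(\eps,\bz,\bn)-\frac{2\eps-1}{pqr}.
$$

The smallest example of this shape can be checked by hand. Modulo $30$, the multiples of $6$, $10$ and $15$ are
$$
0,\ 6,\ 10,\ 12,\ 15,\ 18,\ 20,\ 24.
$$
If $6\zz$ is replaced by $3+6\zz$, we get instead
$$
0,\ 3,\ 9,\ 10,\ 15,\ 20,\ 21,\ 27.
$$
There are eight residues in both lists, so that equality holds in (\ref{rogers}), but only the second list contains adjacent integers. For $\eps=1$, the two densities are $16/30$ and $14/30$. Section \ref{section-construction} takes this phenomenon as far as it can go.

\subsection{Incommensurable moduli}\label{incomm}

Let $\eps>0$. Choose $n_1,n_2>8\eps$ with $n_1/n_2$ irrational, and define $n_3$ by
$$
\frac1{n_3}=\frac1{n_1}+\frac1{n_2}.
$$
Then $n_3>4\eps$, and all three ratios of the moduli are irrational. Writing $\|\cdot\|$ for the distance to the nearest integer, we have
$$
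A_i:=[a_i-\eps,a_i+\eps]+n_i\zz=\Big\{x\in\rr:\ \Big\|\frac{x-a_i}{n_i}\Big\|\leq\frac{\eps}{n_i}\Big\}.
$$
By the Kronecker--Weyl theorem, $A_i\cap A_j$ has density $4\eps^2/(n_in_j)$ for $i\neq j$, whatever the residues are. So the only term in the inclusion-exclusion formula that depends on $\ba$ is the triple intersection, and it carries a plus sign.

Let $a_1=a_2=0$. Every $x\in A_1\cap A_2$ satisfies $\|x/n_3\|\leq\eps/n_3<1/4$. Hence $A_1\cap A_2$ is contained in $A_3$ when $a_3=0$, and is disjoint from $A_3$ when $a_3=n_3/2$. For $\ba=(0,0,n_3/2)$, we conclude that
$$
D(\eps,\ba,\bn)=D(\eps,\bz,\bn)-\frac{4\eps^2}{n_1n_2}.
$$
This proves the last assertion of Theorem \ref{real thm}(ii).

\section{The main argument}

In this section we assume Proposition \ref{construction}, whose proof is postponed until Section \ref{section-construction}, and deduce Theorems \ref{window thm}, \ref{complement thm} and \ref{real thm}(i). Theorem \ref{main thm} then follows, since $\sigma([-\eps,\eps])=\min(2\eps,1)$.

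\subsection{The covered set}

\begin{proof}[Proof of Theorem \ref{window thm}]
By (\ref{slices}) and (\ref{Ft}),
$$
D(W,\bz,\bn)\leq d(M)\int_0^1|F_t|\,dt=|W|\,d(M).
$$
Together with Lemma \ref{lower}, this proves the inequality.

To see that it is sharp, let $H$ be an integer not less than the diameter of $W$. Apply Proposition \ref{construction} with a small $\delta$ and with $\eta=\delta^2$. By (\ref{constr-e1}), (\ref{Ft}) and (\ref{slices}),
$$
D(W,\ba,\bn)\leq\sigma(W)(\delta+\delta^2).
$$
On the other hand, $1-(1-\delta)^s\geq s\delta-\binom s2\delta^2$ for every integer $s\geq0$, and $|F_t|\leq H+1$. Therefore (\ref{constr-e2}) gives
$$
D(W,\bz,\bn)\geq|W|\,\delta-(H+1)^2\delta^2.
$$
The ratio of the two right sides tends to $\sigma(W)/|W|$ as $\delta\to0$.
\end{proof}

\subsection{The uncovered set}

\begin{proof}[Proof of Theorem \ref{complement thm}]
Let $W=[-\eps,\eps]$ with $\eps\geq1/2$, so that every $F_t$ is nonempty. Let
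$$
\kappa=\big|\{t\in[0,1):\ |F_t|=1\}\big|.
$$
If $\eps<1$, then $|F_t|$ is always $1$ or $2$ and has mean $2\eps$, so that $\kappa=2-2\eps$. If $\eps\geq1$, then $\kappa=0$. By (\ref{slices}) and Lemma \ref{lower},
$$
1-D(\eps,\bz,\bn)\geq\kappa\,(1-d(M))\geq\kappa\,\big(1-D(\eps,\ba,\bn)\big).
$$

For sharpness, apply Proposition \ref{construction} with $H\geq2\eps$, $\delta=1-u$ and $\eta=u^2$, where $u>0$ is small. We get
$$
1-D(\eps,\ba,\bn)\geq u-u^2,\qquad1-D(\eps,\bz,\bn)\leq\kappa u+2u^2,
$$
and it remains to let $u\to0$.
\end{proof}

\subsection{Real moduli}

\begin{proof}[Proof of Theorem \ref{real thm}(i)]
Let $\delta=\eta/2$, and choose $L\in\nn$ with $(1-\delta)^L<\eta/2$. Apply Proposition \ref{construction} with this $\delta$, with $H=L$, and with $\eta/2$ in place of $\eta$. For the window $[-L/2,L/2]$, almost every $F_t$ consists of $L$ consecutive integers. Hence by (\ref{slices}),
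$$
D(L/2,\bz,\bn)>1-\eta,\qquad D(L/2,\ba,\bn)<\eta.
$$
Multiplying the window, the residues and the moduli by $2\eps/L$ does not change either density. The new moduli exceed $1/\eta$ if $y$ was chosen large enough.
\end{proof}

\section{The construction of $U$}\label{section-construction}

\subsection{Increasing chains of prime divisors}

Let $\PP$ be a finite set of primes, and let $1\leq k\leq|\PP|$.

\begin{definition}\label{chain system}
The \textbf{chain system} of order $k$ on $\PP$ has one progression for each choice of primes $p_1<\dots<p_k$ in $\PP$. Its modulus is $p_1\cdots p_k$, and its residue $a$ is determined by
$$
a\equiv-i\pmod{p_i},\qquad i=1,\dots,k.
$$
\end{definition}

The moduli are distinct and squarefree. The union and the set of multiples of this system are
\begin{align*}
U_k&=\{x\in\zz:\ \text{there are }p_1<\dots<p_k\text{ in }\PP\text{ with }p_i\,|\,x+i\text{ for all }i\},\\
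M_k&=\{x\in\zz:\ \nu(x)\geq k\},
\end{align*}
where $\nu(x)$ is the number of primes in $\PP$ that divide $x$.

\begin{lemma}\label{equality}
We have $d(U_k)=d(M_k)$.
\end{lemma}

\begin{proof}
List the primes of $\PP$ as $q_1<\dots<q_s$, and let $P$ be their product. Given $x\in\zz$, we run through the list with a counter, setting $c_0(x)=0$ and
$$
c_j(x)=\begin{cases}
c_{j-1}(x)+1&\text{if }q_j\,|\,x+c_{j-1}(x)+1,\\
c_{j-1}(x)&\text{otherwise.}
\end{cases}
$$

We claim that $x\in U_k$ if and only if $c_s(x)\geq k$. If $c_s(x)\geq k$, then the first $k$ primes at which the counter increases form a chain as in the definition of $U_k$. Conversely, let $p_1<\dots<p_k$ be such a chain. We show by induction that the counter is at least $i$ once $p_i$ has been examined. Just before $p_i$ is examined, it is at least $i-1$. If it is larger than that, there is nothing to prove. If it equals $i-1$, it now increases, because $p_i|x+i$. This proves the claim.

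Define a map $T:\zz/P\zz\to\zz/P\zz$ by
$$
T(x)\equiv x+c_{j-1}(x)+1\pmod{q_j},\qquad j=1,\dots,s.
$$
The number $c_{j-1}(x)$ depends only on the residues of $x$ modulo $q_1,\dots,q_{j-1}$. We can therefore recover the residues of $x$ from those of $T(x)$, one prime at a time, and $T$ is a bijection. By construction, $\nu(T(x))=c_s(x)$. Hence $T$ maps $U_k$ onto $M_k$ modulo $P$.
\end{proof}

\begin{lemma}\label{shift}
If $0\leq H<k$, then $U_k+\{0,1,\dots,H\}\subset U_{k-H}$.
\end{lemma}

\begin{proof}
Let $x\in U_k$, with a chain $p_1<\dots<p_k$, and let $0\leq h\leq H$. Then $p_{h+i}$ divides $(x+h)+i$ for $i=1,\dots,k-H$.
\end{proof}

\subsection{Passing to large primes}

For $\lambda>0$, let
$$
\pi_j=e^{-\lambda}\frac{\lambda^j}{j!},\qquad G_j=G_j(\lambda)=\sum_{i\geq j}\pi_i
$$
be the point probabilities and the tails of the Poisson distribution with mean $\lambda$. Since the sum of the reciprocals of the primes diverges, for every $y$ we can choose a finite set $\PP=\PP(y)$ of primes greater than $y$ such that
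\begin{equation}\label{choice of P}
\lambda\leq\sum_{p\in\PP}\frac1p\leq\lambda+\frac1y.
\end{equation}
Note that $|\PP|\geq\lambda y$, so that the chain system of any fixed order is defined for large $y$.

\begin{lemma}\label{poisson}
Fix $\lambda>0$, integers $0\leq H<k$, and a nonempty set $F\subset\zz$ of diameter at most $H$. Let $\PP$ be as in \eqref{choice of P}. Then, as $y\to\infty$,
\begin{equation}\label{poisson-e1}
d(M_k+F)=1-(1-G_k)^{|F|}+o(1),
\end{equation}
\begin{equation}\label{poisson-e2}
G_k+o(1)\leq d(U_k+F)\leq G_{k-H}+o(1).
\end{equation}
\end{lemma}

\begin{proof}
After a translation, we may assume that $F\subset\{0,\dots,H\}$. Let $y>H$, and let $x$ be uniformly distributed modulo the product of the primes in $\PP$. Each $p\in\PP$ divides at most one of the numbers $x-f$, $f\in F$, and divides any given one with probability $1/p$. Different primes behave independently. Hence, for $z_f\in[0,1]$,
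$$
{\mathbb E}\prod_{f\in F}z_f^{\nu(x-f)}
=\prod_{p\in\PP}\Big(1+\frac1p\sum_{f\in F}(z_f-1)\Big)
\ \longrightarrow\ \prod_{f\in F}e^{\lambda(z_f-1)}.
$$
Here we used (\ref{choice of P}) and the bound $\sum_{p\in\PP}p^{-2}\leq(\lambda+1)/y$. Thus the random variables $\nu(x-f)$, $f\in F$, converge jointly in distribution to independent Poisson variables with mean $\lambda$. Since $x\in M_k+F$ exactly when one of them is at least $k$, we obtain (\ref{poisson-e1}).

The same argument with $F=\{0\}$ shows that $d(M_j)\to G_j$ for each fixed $j\geq1$. By Lemmas \ref{equality} and \ref{shift},
$$
d(M_k)=d(U_k)\leq d(U_k+F)\leq d(U_{k-H})=d(M_{k-H}),
$$
and (\ref{poisson-e2}) follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{construction}]
For fixed $k\geq1$, the function $G_k(\lambda)$ increases continuously from $0$ to $1$. Choose $\lambda$ so that $G_k(\lambda)=\delta$. By Markov's inequality, $\lambda\geq\delta k$. By Stirling's formula, $\max_j\pi_j\leq C\lambda^{-1/2}$ with an absolute constant $C$. Hence
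$$
G_{k-H}\leq\delta+\frac{CH}{\sqrt{\delta k}}<\delta+\frac\eta2,
$$
provided that $k>H$ is large enough. Fix such a $k$. Up to translation there are only finitely many sets $F$ of diameter at most $H$. Therefore Lemma \ref{poisson} gives (\ref{constr-e1}) and (\ref{constr-e2}) for all of them, with $U=U_k$ and $M=M_k$, once the primes in $\PP$ are sufficiently large. The equality $d(U)=d(M)$ is Lemma \ref{equality}.
\end{proof}

\subsection{The dependence on the number of prime factors}

We now prove the upper bound in (\ref{rho}). Since $\rho_k\leq1$, we may assume that $k$ is large. Let
$$
r=\Big\lfloor\sqrt{k/\log k}\Big\rfloor,\qquad\lambda=k-2\sqrt{k\log k}.
$$
Chernoff's bound gives
\begin{equation}\label{chernoff}
G_k\leq e^{k-\lambda}\Big(\frac\lambda k\Big)^k\leq\exp\Big(-\frac{(k-\lambda)^2}{2k}\Big)=k^{-2}.
\end{equation}
For $1\leq j\leq k$ and $1\leq i\leq r$, we have
$$
\frac{\pi_{j-1+i}}{\pi_{j-1}}\geq\Big(\frac{\lambda}{k+r}\Big)^r\geq\Big(1-3\sqrt{\frac{\log k}{k}}\Big)^r\geq e^{-4}.
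$$
Summing in $i$, we get $G_j\geq re^{-4}\pi_{j-1}$, that is, $G_{j-1}\leq(1+e^4/r)G_j$. Iterating this $r$ times, we find that $G_{k-r}\leq C_0G_k$ with $C_0=\exp(e^4)$.

Consider the chain system of order $k$ on $\PP(y)$, and take $\eps=r/2$. Almost every $F_t$ consists of $r$ consecutive integers. By (\ref{slices}), Lemma \ref{poisson} and (\ref{chernoff}), as $y\to\infty$ we have
\begin{align*}
D(\eps,\ba,\bn)&\leq C_0G_k+o(1),\\
D(\eps,\bz,\bn)&=1-(1-G_k)^r+o(1)\geq\tfrac12rG_k+o(1).
\end{align*}
It follows that $\rho_k\leq2C_0/r$, as required.

\section{Lower bounds independent of $\eps$}

It remains to prove (\ref{divisor ineq}), which implies the lower bound in (\ref{rho}), and the inequality in Theorem \ref{real thm}(ii). In both cases we use a second moment estimate. If $f$ is a linear combination of the functions $g_i$ from Section \ref{overlaps}, then $f$ vanishes outside $R(\eps,\ba,\bn)$, and by the Cauchy--Schwarz inequality,
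\begin{equation}\label{CS}
\langle f\rangle^2\leq D(\eps,\ba,\bn)\,\langle f^2\rangle.
\end{equation}
As before, $L=2\eps$.

\subsection{Moduli with few divisors}

The choice of coefficients below is modelled on the use of first hitting distributions in capacity estimates, as in \cite{BPP}. Let
$$
B_i=n_i\zz\setminus\bigcup_{j<i}n_j\zz,\qquad\delta_i=d(B_i).
$$
The sets $B_i$ partition $M$, so that $\sum_i\delta_i=d(M)$. Define
$$
f=\sum_i\delta_in_ig_i,\qquad S=L\,d(M),\qquad\tau=\max_i\tau(n_i).
$$
Then $\langle f\rangle=S$, and Lemma \ref{pairs} yields
\begin{equation}\label{second moment}
\langle f^2\rangle\leq L\sum_{i,j}\delta_i\delta_j\gcd(n_i,n_j)+S^2.
\end{equation}
For any $q\in\nn$, the sets $B_j$ with $q|n_j$ are disjoint subsets of $q\zz$. Their densities thus add up to at most $1/q$. It follows that for every $i$,
$$
\sum_j\delta_j\gcd(n_i,n_j)\leq\sum_{q|n_i}q\sum_{j:\ q|n_j}\delta_j\leq\tau(n_i).
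$$
Inserting this in (\ref{second moment}), we get $\langle f^2\rangle\leq\tau S+S^2$. By (\ref{CS}),
$$
D(\eps,\ba,\bn)\geq\frac{S}{\tau+S}\geq\frac{\min(1,S)}{\tau+1}.
$$
Since $D(\eps,\bz,\bn)\leq\min(1,S)$, this proves (\ref{divisor ineq}) and completes the proof of Theorem \ref{divisor thm}.
\hfill$\square$

\subsection{Pairwise incommensurable moduli}

Suppose that $n_i/n_j$ is irrational for all $i\neq j$. If some $n_i\leq L$, then $D(\eps,\ba,\bn)=1$ for every $\ba$. We may therefore assume that all $n_i>L$, so that each $g_i$ is an indicator function. By the Kronecker--Weyl theorem, $\langle g_ig_j\rangle=\langle g_i\rangle\langle g_j\rangle$ for $i\neq j$. Let $f=\sum_ig_i$ and $S=\langle f\rangle=\sum_iL/n_i$. Then $\langle f^2\rangle\leq S+S^2$, and (\ref{CS}) gives
$$
D(\eps,\ba,\bn)\geq\frac S{1+S}\geq\frac12\min(1,S)\geq\frac12D(\eps,\bz,\bn).
$$
Together with the example in Section \ref{incomm}, this proves Theorem \ref{real thm}(ii).
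\hfill$\square$

\end{document}
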